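\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\del}{\backslash}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{Multi-Path Matroids and Periodic Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give short, self-contained proofs of the two main results of Bonin
  and Gim\'enez on multi-path matroids: the class is closed under minors
  and duals, and the Tutte polynomial of a member with $n$ elements can
  be computed in $\mathcal{O}(n^5)$ operations. Both proofs represent
  bases by periodic lattice paths. The second rests on a formula,
  derived directly from the rank function, that expresses the Tutte
  polynomial as the difference of two sums over such paths.
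\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In~\cite{bg}, Bonin and Gim\'enez extend the lattice path matroids
of~\cite{lpm1,lpm2} to multi-path matroids, and they prove two main
results. First, the larger class is closed under minors and
duals~\cite[Theorem~3.8]{bg}. Second, the Tutte polynomial of a
multi-path matroid with $n$ elements can be computed in
$\mathcal{O}(n^6)$ operations~\cite[Theorem~4.3]{bg}; a more intricate
algorithm that takes $\mathcal{O}(n^5)$ operations is sketched
in~\cite[Section~5]{bg}. This paper gives simpler proofs of both results
(Theorems~\ref{thm:closed} and~\ref{thm:time}), the second with the
better bound. No result of~\cite{bg} is used.

Section~\ref{sec:def} defines multi-path matroids and periodic paths.
Such paths are familiar from work on cylindric shapes~\cite{gk,post};
here they are the paths in a diagram of~\cite{bg}, repeated in both
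directions. We record a path by its heights, as is done for lattice path
matroids in~\cite{kmr} and for multi-path matroids by Li and
Shao~\cite{ls}, who adopt the path representation of~\cite{bg} as their
definition.

Section~\ref{sec:closed} treats minors and duals. The argument
in~\cite{bg} constructs presentations of deletions and contractions,
checks a relaxed antichain condition for them, and repairs them; it then
obtains each dual as a contraction of a larger multi-path matroid.
Toft~\cite{toft} proves that a wider class is minor-closed, also by
constructing presentations of contractions. We instead show at the
outset that multi-path matroids are the matroids given by intervals in
the lattice of periodic paths. Duality reverses such an interval and a
single-element minor selects a subinterval, so no presentation of a
minor is needed.

Section~\ref{sec:tutte} treats the Tutte polynomial. The two algorithms
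in~\cite{bg} use, respectively, a graph of diagrams of minors and a
six-part recurrence based on a description of basis activities. We use
neither minors nor activities. One telescoping inequality gives the rank
of every set, and the definition of the Tutte polynomial then becomes a
formula (Theorem~\ref{thm:formula}) that a two-term recurrence
evaluates. This formula, which we have not found in the literature,
extends that of Bonin, de Mier, and Noy~\cite[Theorem~5.4]{lpm1} for
lattice path matroids.

We need only the following standard notions, for which see~\cite{ox}. A
\emph{transversal} of a family $(I_1,\ldots,I_r)$ of sets is a set of
distinct elements $e_1,\ldots,e_r$ with $e_i\in I_i$. The transversals
of the subfamilies are the independent sets of the \emph{transversal
matroid} that the family \emph{presents}. If the whole family has a
transversal, then its transversals are the bases. In any matroid, the
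rank $\rk(A)$ of a set $A$ is the maximum of $|A\cap B|$ over all bases
$B$. We write $[n]$ for $\{1,\ldots,n\}$ and $[f,l]$ for the set of
integers from $f$ to $l$.

\section{Basic Definitions}\label{sec:def}

This section introduces the matroids and the paths that we will compare.
Residues modulo $n$ are taken in $[n]$. A \emph{cyclic interval} in
$[n]$ is the set of residues of a nonempty interval of integers. A
family $(I_1,\ldots,I_r)$ is an \emph{antichain} if
$I_i\not\subseteq I_k$ whenever $i\ne k$.

\begin{dfn}[\cite{bg}]
  A matroid is a \emph{multi-path matroid} if its elements can be
  labelled $1,\ldots,n$ so that an antichain of cyclic intervals in
  $[n]$ presents it.
\end{dfn}

The empty family is allowed, so all matroids of rank $0$, including the
empty matroid, are multi-path matroids.

\begin{dfn}
  Let $n\geq 1$ and $0\leq r\leq n$. A \emph{periodic path}, or simply a
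  \emph{path}, of type $(n,r)$ is a function $h:\Z\to\Z$ such that, for
  all $j$,
  $$\Delta h(j):=h(j)-h(j-1)\in\{0,1\}
  \qquad\text{and}\qquad h(j+n)=h(j)+r.$$
\end{dfn}

We picture $h$ as the lattice path through the points $(j-h(j),h(j))$,
so step $j$ is North if $\Delta h(j)=1$ and East otherwise. Each period
has $r$ North steps and $m=n-r$ East steps. Let
$$B(h)=\{j\in[n]:\Delta h(j)=1\}.$$
This set determines $h$ up to an additive constant. Order the paths of a
given type pointwise. For two such paths $P$ and $Q$, define the finite
sets
$$\PP(P,Q)=\{h:P\leq h\leq Q\}\qquad\text{and}\qquad
\BB(P,Q)=\{B(h):h\in\PP(P,Q)\}.$$
Up to isomorphism, the nonempty \emph{lattice path matroids} are the
matroids whose sets of bases have the form $\BB(P,Q)$ with $P\leq Q$ and
$P(0)=Q(0)=0$; see~\cite[Theorem~3.3]{lpm1}.

When $r\geq 1$, we can also record a path by the positions of its North
steps. For $i\in\Z$, let $h_i$ be the least $j$ with $h(j)\geq i$. The
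map $h\mapsto(h_i)$ is a bijection from the paths of type $(n,r)$ onto
the strictly increasing integer sequences $(c_i)_{i\in\Z}$ with
$c_{i+r}=c_i+n$. The residues of $h_1,\ldots,h_r$ are the $r$ elements
of $B(h)$. Since $h(j)\geq i$ is equivalent to $h_i\leq j$, we have
\begin{equation}\label{eq:order}
  P\leq h\leq Q\quad\text{if and only if}\quad
  Q_i\leq h_i\leq P_i\ \text{ for all } i.
\end{equation}

\medskip

\noindent{\sc Example 1}. For $r\geq 2$, take the paths of type $(2r,r)$
given by $Q(j)=\lceil j/2\rceil$ and $P=Q-1$. Then
$[Q_i,P_i]=\{2i-1,2i,2i+1\}$. The residues of these intervals, for
$i\in[r]$, form an antichain that presents the whirl $\mathcal{W}^r$.
The bases of $\mathcal{W}^3$ are the $3$-subsets of $[6]$ other than
$\{2,3,4\}$, $\{4,5,6\}$, and $\{6,1,2\}$.

\section{Minors, Duals, and Periodic Paths}\label{sec:closed}

In this section we identify the multi-path matroids with the collections
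$\BB(P,Q)$ and deduce the closure properties. The first step is the
usual uncrossing of a matching, carried out periodically.

\begin{lemma}\label{lem:sort}
  Let $P\leq Q$ be paths of type $(n,r)$ with $r\geq 1$, and let $I_i$
  be the set of residues of $[Q_i,P_i]$. Then $\BB(P,Q)$ is the set of
  bases of the matroid presented by $(I_1,\ldots,I_r)$.
\end{lemma}

\begin{proof}
  By~(\ref{eq:order}), every set in $\BB(P,Q)$ is a transversal. In
  particular, transversals exist, so they are the bases.

  Conversely, a transversal $B$ lifts to a sequence $(c_i)_{i\in\Z}$ of
  distinct integers whose set of residues is $B$ and for which
  $c_{i+r}=c_i+n$ and $Q_i\leq c_i\leq P_i$. Choose such a sequence that
  minimizes $\sum_{i=1}^r(c_i-Q_i)^2$; note that the summand has period
  $r$ in $i$. Suppose $c_i>c_{i+1}$ for some $i$. Then $r\geq 2$ and
  $$Q_i<Q_{i+1}\leq c_{i+1}<c_i\leq P_i<P_{i+1}.$$
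  Exchanging $c_{i+sr}$ and $c_{i+1+sr}$ for all $s\in\Z$ therefore
  gives another such sequence, and it lowers the sum by
  $2(c_i-c_{i+1})(Q_{i+1}-Q_i)>0$. This contradiction shows that $(c_i)$
  is increasing. Thus it is $(h_i)$ for a path $h\in\PP(P,Q)$, and
  $B=B(h)$.
\end{proof}

The next result is the periodic form of~\cite[Theorems~3.6
and~3.7]{bg}. The obstacle is that the intervals in Lemma~\ref{lem:sort}
may wrap all the way around $[n]$, in which case they need not form an
antichain. We shorten them all at once to at most $m+1$ elements.
(Lowering paths to shorten intervals, and the bound $m+1$, also occur in
the study of minimal presentations in~\cite[Section~6]{bg}.)

\begin{thm}\label{thm:paths}
  Let $n\geq 1$. A collection of subsets of $[n]$ is the set of bases of
  a matroid presented by an antichain of cyclic intervals if and only if
  it is $\BB(P,Q)$ for some paths $P\leq Q$ of some type $(n,r)$.
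\end{thm}

\begin{proof}
  The empty antichain and the paths of type $(n,0)$ both give
  $\{\emptyset\}$, so we may assume $r\geq 1$.

  Write the members of an antichain as the sets of residues of intervals
  $[f_i,l_i]$ of at most $n$ integers, with
  $1\leq f_1\leq\cdots\leq f_r\leq n$. Extend the indices to $\Z$ by
  $f_{i+r}=f_i+n$ and $l_{i+r}=l_i+n$. Neither of $[f_i,l_i]$ and
  $[f_{i+1},l_{i+1}]$ contains the other: for $r\geq 2$ this follows
  from the antichain condition, and for $r=1$ they are distinct
  translates. Hence $(f_i)$ and $(l_i)$ are strictly increasing, and
  Lemma~\ref{lem:sort} applies with $Q_i=f_i$ and $P_i=l_i$.

  Conversely, given $P\leq Q$, define a path $R$ by the strictly
  increasing sequence
  $$R_i=\max(Q_i,\,P_i-m).$$
  Then $P\leq R\leq Q$. We claim that $\BB(P,R)=\BB(P,Q)$. Let $h$ be in
  $\PP(P,Q)$. Subtracting the constant $\min(h-P)$ keeps $h$ in
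  $\PP(P,Q)$ and preserves $B(h)$, so assume $h(j)=P(j)=a$ for some $j$.
  For $s\in[r]$, the $s$-th North step after step $j$ of any path has
  its position in $[j+s,j+s+m]$, since a period has only $m$ East steps.
  Thus $h_{a+s}\geq P_{a+s}-m$. By periodicity, $h_i\geq P_i-m$ for all
  $i$, so $h\leq R$ and the claim holds.

  By Lemma~\ref{lem:sort}, it remains to check that the sets $I_i$ of
  residues of $[R_i,P_i]$, for $i\in[r]$, form an antichain. This is
  trivial for $r=1$, so let $r\geq 2$ and suppose $I_i\subseteq I_k$.
  The interval $[R_k,P_k]$ has at most $m+1<n$ elements, so its
  translates by multiples of $n$ are separated by gaps. Hence
  $[R_i,P_i]$ lies in a single translate $[R_{k+sr},P_{k+sr}]$. The left
  endpoints give $k+sr\leq i$ and the right endpoints give $i\leq k+sr$,
  so $i=k$.
\end{proof}

We can now prove the first main result. As in~\cite{bg,lpm1}, duality
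comes from interchanging North and East steps.

\begin{thm}\label{thm:closed}
  All duals and minors of multi-path matroids are multi-path matroids.
  Every lattice path matroid is a multi-path matroid, but not
  conversely.
\end{thm}

\begin{proof}
  We use Theorem~\ref{thm:paths} in both directions. Let $M$ be a
  nonempty multi-path matroid, with set of bases $\BB(P,Q)$. Setting
  $h^*(j)=j-h(j)$ gives an order-reversing bijection from the paths of
  type $(n,r)$ onto those of type $(n,m)$, and $B(h^*)=[n]-B(h)$. Thus
  the set of bases of $M^*$ is $\BB(Q^*,P^*)$.

  For minors it suffices to remove one element. We may assume $n\geq 2$
  and, by rotating the labels before choosing $P$ and $Q$, that the
  element is $n$. Let $\varepsilon$ be $0$ if we delete a non-isthmus or
  contract a loop, and $1$ otherwise. The bases of the minor are the
  sets $B(h)-\{n\}$ for $h$ in the nonempty set
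  $$H=\{h\in\PP(P,Q):\Delta h(n)=\varepsilon\}.$$
  The pointwise minimum and maximum of two paths in $H$ are in $H$, so
  $H$ has a least member $L$ and a greatest member $U$. Thus $H$
  consists of all paths $h$ with $L\leq h\leq U$ and
  $\Delta h(n)=\varepsilon$. Now remove step $n$: if
  $\Delta h(n)=\varepsilon$, let $\bar h$ be the path of type
  $(n-1,r-\varepsilon)$ that agrees with $h$ on $[0,n-1]$. The map
  $h\mapsto\bar h$ is an order isomorphism from the paths of type
  $(n,r)$ with $\Delta h(n)=\varepsilon$ onto all paths of type
  $(n-1,r-\varepsilon)$, and $B(\bar h)=B(h)-\{n\}$. Hence the set of
  bases of the minor is $\BB(\bar L,\bar U)$.

  Lattice path matroids are the case $P(0)=Q(0)=0$. That $\mathcal{W}^3$
  is not one of them is known~\cite{lpm2} and can be seen as follows. If
  $P(0)=Q(0)=0$ and the element $1$ is neither a loop nor an isthmus,
  then $P(1)=0$ and $Q(1)=1$, so exchanging steps $1$ and $2$ in each
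  period preserves $\PP(P,Q)$. Thus some transposition is an
  automorphism. The matroid $\mathcal{W}^3$ has no loop or isthmus, yet
  it has no such automorphism: for any two elements, one of the three
  non-bases in Example~1 contains exactly one of them, and transposing
  them turns that set into a basis.
\end{proof}

\section{Tutte Polynomial}\label{sec:tutte}

Fix paths $P\leq Q$ of type $(n,r)$, and let $M$ be the matroid whose
set of bases is $\BB(P,Q)$. Its Tutte polynomial is
$$t(M;x,y)=\sum_{A\subseteq[n]}w(A),\qquad\text{where}\quad
w(A)=(x-1)^{r-\rk(A)}(y-1)^{|A|-\rk(A)}.$$
We group the terms of this sum by assigning paths to sets. A path
assigned to $A$ goes North at the elements of $A$ and East elsewhere,
except when the boundary forces the other step. This is the discrete
form of two-sided Skorokhod reflection, familiar from queues with finite
buffers (see~\cite{klrs}). The groups will be Boolean intervals around
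bases, as in Crapo's treatment of activities~\cite{crapo}, although here
they may overlap.

Let $\pi_j(z)$ be the point of $[P(j),Q(j)]$ nearest to the integer $z$.
Like the nearest-point map of any interval, $\pi_j$ is order-preserving
and has the following properties.
\begin{itemize}
\item[(a)] If $v\in[P(j),Q(j)]$, then
  $|z-\pi_j(z)|+|\pi_j(z)-v|=|z-v|$.
\item[(b)] We have $|\pi_j(z)-\pi_j(z')|\leq|z-z'|$. If $z\ne z'$, then
  equality holds only when both $z$ and $z'$ are in $[P(j),Q(j)]$.
\end{itemize}
For $A\subseteq[n]$, let $a_j$ be $1$ if $j\in A$ and $0$ otherwise. A
path $h\in\PP(P,Q)$ \emph{follows} $A$ if
\begin{equation}\label{eq:follow}
  h(j)=\pi_j\bigl(h(j-1)+a_j\bigr)\qquad\text{for all } j\in[n].
\end{equation}

\begin{lemma}\label{lem:follow}
  Let $A$ be a subset of $[n]$.
  \begin{itemize}
  \item[(1)] Some path follows $A$.
  \item[(2)] If $h$ follows $A$, then $\rk(A)=|A\cap B(h)|$.
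  \item[(3)] If two different paths follow $A$, then $A$ is a basis.
  \end{itemize}
\end{lemma}

\begin{proof}
  Start with $h(0)=s$ in $[P(0),Q(0)]$ and define $h(1),\ldots,h(n)$ by
  rule~(\ref{eq:follow}). Each increment is $0$ or $1$: if
  $z\in[P(j-1),Q(j-1)]$, then $P(j)\leq z+1$ and $z\leq Q(j)$, so
  $\pi_j$ maps $\{z,z+1\}$ into itself. The map $s\mapsto h(n)-r$ is an
  order-preserving map of the finite chain $[P(0),Q(0)]$ into itself, so
  iterating it from $P(0)$ leads to a fixed point. For that starting
  value, $h$ extends to a periodic path that follows $A$. This proves
  part~(1).

  Now let $h$ follow $A$, let $g$ be any path in $\PP(P,Q)$, and set
  $d_j=|h(j)-g(j)|$. Property~(a) and the triangle inequality give
  $$|a_j-\Delta h(j)|+d_j=|h(j-1)+a_j-g(j)|
  \leq|a_j-\Delta g(j)|+d_{j-1}.$$
  Sum over $j\in[n]$. Since $d_n=d_0$, we get
  $|A\mathbin{\triangle}B(h)|\leq|A\mathbin{\triangle}B(g)|$, where
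  $\triangle$ denotes symmetric difference. All bases have the same
  size, so no basis meets $A$ in more elements than $B(h)$ does. This
  proves part~(2).

  Finally, suppose that $g$ also follows $A$ and $g\ne h$. Property~(b)
  gives $d_0\geq d_1\geq\cdots\geq d_n=d_0$, so these numbers are equal
  and nonzero. By the case of equality in~(b), $h(j-1)+a_j$ is in
  $[P(j),Q(j)]$ for all $j\in[n]$. Thus $\Delta h(j)=a_j$ for all
  $j\in[n]$, that is, $A=B(h)$.
\end{proof}

For $h\in\PP(P,Q)$, consider the North steps that end on $P$ and the
East steps that end on $Q$:
$$X(h)=\{j\in B(h):h(j)=P(j)\},\qquad
Y(h)=\{j\in[n]-B(h):h(j)=Q(j)\}.$$
Note also that $\PP(P,Q-1)$, which may be empty, consists of the paths
in $\PP(P,Q)$ that do not touch $Q$.

\begin{thm}\label{thm:formula}
  The Tutte polynomial of $M$ is given by
  \begin{equation}\label{eq:formula}
    t(M;x,y)=\sum_{h\in\PP(P,Q)}x^{|X(h)|}y^{|Y(h)|}
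    \;-\;|\PP(P,Q-1)|.
  \end{equation}
\end{thm}

\begin{proof}
  Fix $h\in\PP(P,Q)$. Equation~(\ref{eq:follow}) holds at $j$ whenever
  $a_j=\Delta h(j)$. For $j\in B(h)-A$ it says $\pi_j(h(j)-1)=h(j)$,
  that is, $h(j)=P(j)$. For $j\in A-B(h)$ it says $\pi_j(h(j)+1)=h(j)$,
  that is, $h(j)=Q(j)$. Thus the sets that $h$ follows are exactly the
  sets
  $$A=(B(h)-X)\cup Y\qquad\text{with } X\subseteq X(h)\text{ and }
  Y\subseteq Y(h).$$
  For such a set, $w(A)=(x-1)^{|X|}(y-1)^{|Y|}$ by part~(2) of
  Lemma~\ref{lem:follow}. The binomial theorem now gives
  $$x^{|X(h)|}y^{|Y(h)|}=\sum_{A\,:\,h\text{ follows }A}w(A).$$

  Sum this equation over $h$. By parts~(1) and~(3) of the lemma, each
  set $A$ that is not a basis contributes $w(A)$ exactly once. If $A$ is
  a basis, then $w(A)=1$ and, by part~(2), the paths that follow $A$ are
  those $h\in\PP(P,Q)$ with $B(h)=A$. These differ by constants, so
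  exactly one of them, the highest, touches $Q$. The sum therefore
  exceeds $t(M;x,y)$ by the number of paths in $\PP(P,Q)$ that do not
  touch $Q$.
\end{proof}

Singling out the representative of a basis that touches $Q$ is a device
from~\cite[Section~5]{bg}. When $P(0)=Q(0)$, the last term
of~(\ref{eq:formula}) vanishes, and turning the picture through
$180^\circ$ gives the formula of~\cite[Theorem~5.4]{lpm1}.

\medskip

\noindent{\sc Example 2}. For the paths in Example~1, each point of a
path $h\in\PP(P,Q)$ is on either $P$ or $Q$, and $\PP(P,Q-1)=\{P\}$.
Taking two steps at a time, with rows and columns indexed by $P$ and
$Q$, we recover the Tutte polynomials of the whirls:
$$t(\mathcal{W}^r;x,y)=
\tr\left[\begin{pmatrix}x&x\\1&1+y\end{pmatrix}^{r}\,\right]-1.$$
For $r=3$, this is $x^3+3x^2+3x+3xy+3y+3y^2+y^3$.

\medskip

The second main result follows by counting weighted paths in the usual
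way, as is done for lattice path matroids in~\cite{lpm1,mt}. As
in~\cite{bg}, the input is an antichain of cyclic intervals that
presents the matroid, and we count arithmetic operations.

\begin{thm}\label{thm:time}
  For a multi-path matroid with $n$ elements, $\mathcal{O}(n^5)$
  operations suffice to compute the Tutte polynomial, and
  $\mathcal{O}(n^3)$ operations suffice to evaluate it at a given point.
\end{thm}

\begin{proof}
  The polynomial is $y^n$ if $r=0$, so assume $r\geq 1$. Take $P$ and
  $Q$ as in the first half of the proof of Theorem~\ref{thm:paths};
  their values on $[0,n]$ can be read from the intervals in
  $\mathcal{O}(n^2)$ operations. Let $k=Q(0)-P(0)+1$ be the number of
  possible values of $h(0)$. Then $k-1$ is the number of indices $i$
  with $Q_i\leq 0<P_i$. No two of these are congruent modulo $r$, since
  each interval $[Q_i,P_i]$ has at most $n$ elements, so $k\leq r+1$.

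  For $s\in[P(0),Q(0)]$, let $F_s(0,z)$ be $1$ if $z=s$ and $0$
  otherwise. For $j\in[n]$, let $F_s(j,z)$ be $0$ if
  $z\notin[P(j),Q(j)]$, and otherwise let
  $$F_s(j,z)=x^{\delta(z,P(j))}F_s(j-1,z-1)
  +y^{\delta(z,Q(j))}F_s(j-1,z),$$
  where $\delta$ is the Kronecker delta. By induction, $F_s(j,z)$
  enumerates the paths on $[0,j]$ from height $s$ to height $z$ that
  stay between $P$ and $Q$, with a factor $x$ for each North step that
  ends on $P$ and a factor $y$ for each East step that ends on $Q$.
  Hence the sum in~(\ref{eq:formula}) is $\sum_s F_s(n,s+r)$. The same
  computation with $x=y=1$, and with $Q-1$ in place of $Q$, gives
  $|\PP(P,Q-1)|$.

  For each $s$, we need only the pairs $(j,z)$ reached with at most $r$
  North steps and at most $m$ East steps, and there are at most
  $(m+1)(r+1)$ of these. For given values of $x$ and $y$, the recurrence
  therefore takes $\mathcal{O}\bigl(k(m+1)(r+1)\bigr)$ operations, which
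  is $\mathcal{O}(n^3)$. For indeterminates $x$ and $y$, each of the
  polynomials has degree at most $r$ in $x$ and at most $m$ in $y$, and
  the recurrence only shifts and adds their coefficients. This takes
  $\mathcal{O}\bigl(k(m+1)^2(r+1)^2\bigr)$ operations, which is
  $\mathcal{O}(n^5)$.
\end{proof}

The bound in terms of $k$, $m$, and $r$ matches that
in~\cite[Section~5]{bg}. All coefficients that arise are at most $k2^n$,
so the Tutte polynomial is also obtained in polynomially many bit
operations.

\end{document}
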